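\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb{Z}} \newcommand\FF{\mathbb{F}}
\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\D{\mathrm{D}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\AGL{\mathrm{AGL}}
\newcommand\SL{\mathrm{SL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\UT{\mathrm{UT}} \newcommand\Tr{\mathrm{Tr}}
\newcommand\bO{\mathbf{O}} \newcommand\bo{\mathbf{o}}
\newcommand\bx{\mathbf{x}} \newcommand\by{\mathbf{y}} \newcommand\bb{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Compatible groups]{On compatible groups without compatible normal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are compatible if they are quotients of one finite group by isomorphic normal subgroups. Ding and Verret conjectured that this happens exactly when the two groups have normal series with the same factors in the same order. We disprove the conjecture. Using linear codes in wreath products, we show that a group $L$ with an elementary abelian normal $p$-subgroup $V$ is compatible with $M\times L/V$, where $M$ is any group of order $|V|$ which has nilpotency class at most $2$ and is generated by elements of order $p$. This yields counterexamples for every prime $p$, among them the pair $\AGL_1(8)$ and $\D_8\times\ZZ_7$. A second construction yields counterexamples in which both groups are perfect.
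\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, groups and graphs are finite, and $p$ is a prime.

\vskip 5pt

Let $G$ be an arc-transitive group of automorphisms of a digraph, and let $\alpha$ be a vertex. The stabilizer $G_\alpha$ induces one permutation group on the out-neighbors of $\alpha$ and another on the in-neighbors. These are known as paired subconstituents of $G$, and they need not be isomorphic. What they must have in common was investigated by Sims \cite{Sims}, Cameron \cite{Cameron} and Knapp \cite{Knapp}. Giudici, Glasby, Li and Verret \cite{GGLV} took up the problem of determining the pairs that occur.

For regular permutation groups this is a problem about abstract groups, see \cite{GGLV,DV1}. Groups $L_1$ and $L_2$ are called \emph{compatible} if some group $H$ has normal subgroups $N_1$ and $N_2$ with
\[N_1\cong N_2,\quad H/N_1\cong L_1,\quad H/N_2\cong L_2.\]
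Such a group $H$ is a \emph{witness} for the pair. The regular representations of $L_1$ and $L_2$ occur as paired subconstituents precisely when $L_1$ and $L_2$ are compatible.

\vskip 5pt

Two subnormal series $1=K_{i,0}\leqslant K_{i,1}\leqslant\cdots\leqslant K_{i,\ell}=L_i$, where $i=1,2$, are said to be compatible if
\[K_{1,j}/K_{1,j-1}\cong K_{2,j}/K_{2,j-1},\quad 1\leqslant j\leqslant \ell.\]
If moreover every $K_{i,j}$ is normal in $L_i$, then we speak of \emph{compatible normal series}. Compatible groups always have compatible subnormal series \cite[Corollary 4.4]{DV1}. In 2025, Ding and Verret showed that this condition is not sufficient \cite[Example 5.5]{DV1}. They also proved that compatible groups without abelian composition factors have compatible normal series \cite[Theorem 5.6]{DV1}. In \cite{DV2} they found new families of compatible groups, and proposed the following solution of the problem.

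\vskip 5pt

\noindent{\bf Conjecture} (Ding and Verret \cite{DV2}). {\it Two groups are compatible if and only if they have compatible normal series.}

\vskip 5pt

We show here that the conjecture is false. A normal series cannot split a chief factor, so the conjecture predicts that an abelian chief factor of $L_1$ is reflected by an elementary abelian section of $L_2$. Our first result, proved in Section \ref{proof}, allows such a factor to be exchanged for a nonabelian group.

\begin{theorem}\label{th-1}
Let $L$ be a group with a normal subgroup $V\cong\ZZ_p^n$, where $n\geqslant 1$. Let $M$ be a group of order $p^n$ which has nilpotency class at most $2$ and is generated by elements of order $p$. Then $L$ and $M\times L/V$ are compatible.
\end{theorem}

The proof resembles the construction of $2$-arc-transitive graphs of product action type by Li and Seress \cite{LS} and Lu \cite{Lu}. There an affine group is placed in a wreath product $X\wr\ZZ_N$ so that its translations form an equidistant linear code in the base group, and a constant vector $(o,\ldots,o)$ is adjoined. In \cite{Lu} the group $X$ is almost simple, and the resulting group contains the whole socle of $X^N$. We take $X$ to be a $p$-group of class $2$. Then the commutators of the codewords with a constant vector form a second copy of the code, and the resulting $p$-group is small enough to be determined. It maps onto the code, in a way respected by the permutations of the coordinates, and it also maps onto $M$. We arrange that the two kernels are isomorphic.

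\vskip 5pt

In Section \ref{sect-exam} we derive the following result from Theorem \ref{th-1}.

\begin{theorem}\label{th-2}
Let $n\geqslant 3$, and let $L$ be a group with a minimal normal subgroup $V\cong\ZZ_p^n$ such that $L/V$ has no composition factor of order $p$.
\begin{itemize}
\item[(1)] There is a group $L^*$ such that $L$ and $L^*$ are compatible but have no compatible normal series.
\item[(2)] If $L=\AGL_1(p^n)$, then there are at least $p^{2n^3/27-O(n^2)}$ pairwise nonisomorphic nilpotent groups $L^*$ as in {\rm (1)}, where the implied constant is absolute.
\end{itemize}
\end{theorem}

For comparison, the number of all groups of order $p^n$ is $p^{(2/27+o(1))n^3}$, by Higman \cite{Higman} and Sims \cite{Sims-enum}. The smallest pair supplied by Theorem \ref{th-2} consists of $\AGL_1(8)$ and $\D_8\times \ZZ_7$, where $\D_8$ is dihedral of order $8$. This pair is checked directly in Example \ref{56}.

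\vskip 5pt

In Theorem \ref{th-1} the group $M$ is a direct factor. In Section \ref{perfect} we give another construction, which permits arbitrary actions on both sides. It shows that the conjecture fails even for perfect groups.

\begin{theorem}\label{th-3}
Let $p$ be odd. Let $M_1$ and $M_2$ be groups of exponent $p$ and of the same order, whose derived subgroups have order at most $p$. Then, for any group $Q$ and any actions of $Q$ on $M_1$ and $M_2$ by automorphisms, $M_1{:}Q$ and $M_2{:}Q$ are compatible. In particular, for $p\geqslant 5$ there are perfect groups $\ZZ_p^3{:}\SL_2(p)$ and $p^{1+2}{:}\SL_2(p)$ which are compatible but have no compatible normal series.
\end{theorem}

These results refute the necessity of the condition in the conjecture, and we make no claim about its sufficiency. Since $\ZZ_4$ is not generated by involutions, they do not decide whether $\A_4$ and $\ZZ_{12}$ are compatible.

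\section{On witnesses and normal series}

We write $X{:}Y$ for a split extension, and $[x,y]=x^{-1}y^{-1}xy$. The derived subgroup, the Frattini subgroup and the largest normal $p$-subgroup of $X$ are denoted by $X'$, $\Phi(X)$ and $O_p(X)$, respectively.

\vskip 5pt

Our witnesses are obtained from the usual fibre product, as follows.

\begin{lemma}\label{fibre}
For $i=1,2$, let $M_i\unlhd L_i$, and let $\psi_i:H_i\rightarrow L_i$ be an epimorphism. Put $A_i=\ker(\psi_i)$ and $W_i=\psi_i^{-1}(M_i)$. Assume that
\[L_1/M_1\cong L_2/M_2,\quad W_1\cong W_2,\quad A_1\cong A_2.\]
Then $L_1$ and $L_2$ are compatible.
\end{lemma}
\proof
Identify $H_1/W_1$ and $H_2/W_2$ with one group $Q$. Let $H$ consist of those pairs $(h_1,h_2)\in H_1\times H_2$ whose entries have the same image in $Q$. Both projections $H\rightarrow H_i$ are surjective, and so $(h_1,h_2)\mapsto \psi_i(h_i)$ maps $H$ onto $L_i$. The kernel is $A_1\times W_2$ for $i=1$, and $W_1\times A_2$ for $i=2$. These two groups are isomorphic.
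\qed

\vskip 5pt

The next lemma is used to exclude compatible normal series.

\begin{lemma}\label{no-series}
Let $V\cong \ZZ_p^n$ be a minimal normal subgroup of $L_1$, and let $M$ be a nonabelian normal subgroup of $L_2$ of order $p^n$. Assume that neither $L_1/V$ nor $L_2/M$ has a composition factor of order $p$. Then $L_1$ and $L_2$ have no compatible normal series.
\end{lemma}
\proof
Suppose that $(K_{1,j})$ and $(K_{2,j})$ are compatible normal series. Take the least $j$ with $V\leqslant K_{1,j}$, and put $B_i=K_{i,j}/K_{i,j-1}$, so that $B_1\cong B_2$. The minimality of $V$ gives $V\cap K_{1,j-1}=1$. Hence $B_1$ has a normal subgroup isomorphic to $V$.

Each $L_i$ has exactly $n$ composition factors of order $p$, counted with multiplicity. The group $B_1$ has at least $n$ of them. Therefore each $B_i$ has exactly $n$, while $K_{i,j-1}$ and $L_i/K_{i,j}$ have none. In particular, $K_{2,j-1}$ and $L_2/K_{2,j}$ have no nontrivial normal $p$-subgroup. Thus $M\cap K_{2,j-1}=1$ and $M\leqslant K_{2,j}$, and $B_2$ has a normal subgroup isomorphic to $M$. The count of composition factors also gives $|O_p(B_i)|\leqslant p^n$. We obtain
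\[V\cong O_p(B_1)\cong O_p(B_2)\cong M,\]
which is impossible as $M$ is nonabelian.
\qed

\section{Two elementary results on groups defined by graphs}\label{graphs}

Let $\Delta$ be a simple graph. Define $P(\Delta)$ to be the group generated by the vertices of $\Delta$, subject to the following relations:
\begin{itemize}
\item[(R1)] $x^p=1$ for every vertex $x$;
\item[(R2)] $[x,y]$ is central for all vertices $x$ and $y$;
\item[(R3)] $[x,y]=1$ whenever $x$ and $y$ are not adjacent.
\end{itemize}
For odd $p$, groups of this kind were used by Mekler \cite{Mekler}. We allow $p=2$.

\vskip 5pt

The group $P(\Delta)$ has class at most $2$, and so $[x,y]^p=[x^p,y]=1$ for vertices $x$ and $y$. After ordering the vertices, we may write every element as
\begin{equation}\label{nf}
\prod_{x}x^{a_x}\prod_{x<y,\ x\sim y}[x,y]^{c_{xy}},\qquad a_x,\,c_{xy}\in\FF_p,
\end{equation}
where $\sim$ denotes adjacency. This expression is unique. Indeed, $a_x$ is determined by the homomorphism onto $\ZZ_p$ which sends $x$ to a generator and the other vertices to the identity. For an edge $\{x,y\}$, there is a homomorphism onto the unitriangular group $\UT_3(p)$ which sends $x$ and $y$ to the two standard generators and the other vertices to the identity. Once $a_x$ and $a_y$ are known, it determines $c_{xy}$.

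It follows that $\Phi(P(\Delta))=P(\Delta)'$ is a central elementary abelian subgroup, with a basis indexed by the edges, and that the vertices give a basis of the Frattini quotient. For a set $S$ of vertices, let $\Delta-S$ be the subgraph induced on the complement of $S$. By (\ref{nf}), the vertices outside $S$ generate a copy of $P(\Delta-S)$. Also, every isolated vertex generates a direct factor $\ZZ_p$ of $P(\Delta)$.

\begin{lemma}\label{kernel}
Let $S$ be a set of vertices of $\Delta$, and let $\psi:P(\Delta)\rightarrow M$ be an epimorphism which sends all vertices outside $S$ to $1$. If $|M:\Phi(M)|=p^{|S|}$, then $\ker(\psi)\cong P(\Delta-S)\times \ZZ_p^r$ for some $r\geqslant 0$.
\end{lemma}
\proof
Put $D=\Phi(P(\Delta))$, and let $B\cong P(\Delta-S)$ be generated by the vertices outside $S$. Then $B\leqslant \ker(\psi)$. The induced epimorphism $P(\Delta)/D\rightarrow M/\Phi(M)$ is trivial on $BD/D$, which has index $p^{|S|}$. Hence its kernel equals $BD/D$. Thus $\ker(\psi)\leqslant BD$, and so $\ker(\psi)=B(D\cap \ker(\psi))$. The group $D\cap\ker(\psi)$ is central and elementary abelian. Choosing a complement $C$ to $B\cap D$ in it, we get $\ker(\psi)=B\times C$.
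\qed

\vskip 5pt

Next we need a graph from which an independent set and a clique can be deleted with essentially the same result. This is a variant of the phenomenon of pseudo-similar vertices, and as in \cite{GK} it is produced by a shift. For $1\leqslant m\leqslant n$, let $\Delta(m,n)$ be the graph with vertex set
\[\{(i,j)\mid 0\leqslant i<m,\ i<j\leqslant n\},\]
in which vertices with the same first entry are not adjacent and, for $i<i'$,
\[(i,j)\sim (i',j')\ \mbox{ if and only if }\ j'\leqslant m.\]
Put
\[S_1=\{(0,j)\mid 1\leqslant j\leqslant n\},\quad S_2=\{(i,i+1)\mid 0\leqslant i<m\},\]
\[Y=\{(i,j)\mid 1\leqslant i<j\leqslant m\}.\]

\begin{lemma}\label{shift}
Let $\Delta=\Delta(m,n)$. Then
\begin{itemize}
\item[(1)] $S_1$ is an independent set of size $n$, and each vertex in $S_1$ has neighborhood $Y$;
\item[(2)] $S_2$ is a clique of size $m$;
\item[(3)] $P(\Delta-S_2)\cong P(\Delta-S_1)\times\ZZ_p^{n-m}$.
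\end{itemize}
\end{lemma}
\proof
Parts (1) and (2) are immediate from the definition. The vertices of $\Delta-S_2$ are the pairs $(i,j)$ with $0\leqslant i<m$ and $i+1<j\leqslant n$. There are $n-m$ of them with $i=m-1$. These satisfy $j>m$, and hence are isolated. The map $(i,j)\mapsto(i+1,j)$ is a bijection from the remaining ones to the vertices of $\Delta-S_1$, and it preserves adjacency and nonadjacency. This gives (3).
\qed

\section{A construction from linear codes}\label{code}

Let $F=\langle f\rangle\cong\ZZ_p$. Identifying $(f^{a_1},\ldots,f^{a_N})$ with $(a_1,\ldots,a_N)$, we regard the subgroups of $F^N$ as linear codes of length $N$ over $\FF_p$.

\begin{lemma}\label{embed}
Let $L$ have a normal subgroup $V\cong \ZZ_p^n$, where $n\geqslant 1$. Then, for some $N$, the group $L$ can be embedded in $F\wr\Sy_N=F^N{:}\Sy_N$ so that $L\cap F^N=V$.
\end{lemma}
\proof
Put $Q=L/V$. By the universal embedding theorem \cite[Theorem 2.6A]{Dixon}, $L$ embeds in the standard wreath product $V\wr Q$ so that its intersection with the base group is $V$. As $V\cong F^n$, the base group is $F^N$ with $N=n|Q|$, and $Q$ acts on it by a faithful permutation action on the coordinates.
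\qed

\begin{example}\label{simplex}
For $L=\AGL_1(q)$ with $q=p^n$, a shorter code is available. Let $\omega$ generate the multiplicative group of $\FF_q$, and let $\Tr$ be the trace from $\FF_q$ to $\FF_p$. The words
\[(\Tr(a),\Tr(a\omega),\ldots,\Tr(a\omega^{q-2})),\quad a\in \FF_q,\]
form a code $E\leqslant F^{q-1}$ of dimension $n$. It is equidistant, all nonzero words having weight $q-q/p$. A cyclic shift $\tau$ of the coordinates multiplies $a$ by $\omega$. Thus $E{:}\langle\tau\rangle\cong \AGL_1(q)$.
\qed
\end{example}

The following notation is fixed until the end of this section.
\begin{itemize}
\item[(C1)] $L\leqslant F\wr \Sy_N$, and $V=L\cap F^N$ is a code of dimension $n\geqslant 1$.
\item[(C2)] $1\leqslant m\leqslant n$, and $\Delta=\Delta(m,n)$, $S_1$, $S_2$ and $Y$ are as in Section \ref{graphs}.
\item[(C3)] $X=P(\Delta^*)$, where $\Delta^*$ is obtained from $\Delta$ by deleting all vertices of $S_1$ except one. This vertex is identified with $f$, so that $F\leqslant X$ and $L\leqslant X\wr\Sy_N$.
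\item[(C4)] $O\cong P(\Delta-S_1)$ is the subgroup of $X$ generated by the vertices other than $f$, and $C=\langle [f,y]\mid y\in Y\rangle$.
\end{itemize}
By (\ref{nf}), $C$ is central in $X$, the elements $[f,y]$ with $y\in Y$ form a basis of $C$, and
\[X=(O\times C){:}F.\]
For $o\in O$, we write $\bo$ for the constant vector $(o,\ldots,o)\in X^N$. These vectors form a subgroup $\bO\cong O$. Put
\[A=\bO\times C^N\leqslant X^N.\]

\begin{theorem}\label{const}
The group $L$ normalizes $A$, and $A\cap L=1$. Moreover,
\begin{itemize}
\item[(1)] $A\cong P(\Delta-S_1)\times \ZZ_p^{N|Y|}$;
\item[(2)] $A{:}V\cong P(\Delta)\times \ZZ_p^r$ for some $r\geqslant 0$.
\end{itemize}
\end{theorem}
\proof
The group $\Sy_N$ centralizes $\bO$ and normalizes $C^N$, and $F^N$ centralizes $C^N$. Let $x$ be a vertex of $\Delta-S_1$, and let $u=(f^{a_1},\ldots,f^{a_N})$. Since $X$ has class at most $2$, we have
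\begin{equation}\label{comm}
[u,\bx]=([f,x]^{a_1},\ldots,[f,x]^{a_N})\in C^N.
\end{equation}
Hence $F\wr\Sy_N$, and in particular $L$, normalizes $A$. Also $A\cap L=A\cap V=1$, because $(O\times C)\cap F=1$. Part (1) is clear from the definition of $A$.

\vskip 5pt

Put $W=A{:}V\leqslant X^N$, and choose a basis $v_1,\ldots,v_n$ of $V$. Send the vertex $(0,j)$ to $v_j$ for $1\leqslant j\leqslant n$, and send each vertex $x\notin S_1$ to $\bx$. The images have order $p$ and lie in a group of class at most $2$, so they satisfy (R1) and (R2). They also satisfy (R3): this is clear for two vertices in $S_1$ and for two vertices outside $S_1$, and in the remaining case it follows from (\ref{comm}) and Lemma \ref{shift}\,(1). We thus have a homomorphism $\rho:P(\Delta)\rightarrow W$.

\vskip 5pt

We claim that $\rho$ is injective. By (\ref{nf}), an element of $P(\Delta)$ can be written as
\[g=\prod_{j=1}^n(0,j)^{a_j}\cdot b\cdot\prod_{y\in Y}\prod_{j=1}^n[(0,j),y]^{c_{jy}},\]
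where $b$ lies in the subgroup generated by the vertices outside $S_1$, which we identify with $O$. Then
\[\rho(g)=v\cdot\bb\cdot\prod_{y\in Y}[w_y,\by],\quad\mbox{where }\ v=\prod_{j=1}^n v_j^{a_j},\quad w_y=\prod_{j=1}^n v_j^{c_{jy}}.\]
Assume that $\rho(g)=1$. The three factors above lie in $F^N$, $O^N$ and $C^N$, respectively, and so each of them is trivial. Thus $b=1$ and all $a_j$ are zero. The group $C^N$ is the direct product of the subgroups $\langle[f,y]\rangle^N$ with $y\in Y$. By (\ref{comm}), $[w_y,\by]$ is the codeword $w_y$ written in the alphabet $\langle[f,y]\rangle$. It follows that $w_y=1$ for every $y\in Y$, and so all $c_{jy}$ are zero. Hence $g=1$, as claimed.

\vskip 5pt

Let $P\cong P(\Delta)$ be the image of $\rho$. It contains $V$ and $\bO$, and so $W=PC^N$. The subgroup $C^N$ is elementary abelian and central in $W$. If $C_0$ is a complement to $P\cap C^N$ in $C^N$, then $W=P\times C_0$. This proves (2).
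\qed

\section{The proof of Theorem \ref{th-1}}\label{proof}

Let $L$, $V$ and $M$ be as in Theorem \ref{th-1}, and write $|M:\Phi(M)|=p^m$. Then $1\leqslant m\leqslant n$. The elements of order $p$ generate $M$, so we may choose $m$ of them, say $g_1,\ldots,g_m$, whose images form a basis of $M/\Phi(M)$. These elements generate $M$. By Lemma \ref{embed}, we may adopt the notation (C1)--(C4) for this value of $m$. Put $W=A{:}V$.

\begin{lemma}\label{second}
There is an epimorphism $W\rightarrow M$ whose kernel is isomorphic to $A$.
\end{lemma}
\proof
Send the vertex $(i,i+1)\in S_2$ to $g_{i+1}$ for $0\leqslant i<m$, and send all other vertices of $\Delta$ to $1$. The images satisfy (R1) and (R2), by the assumptions on $M$. They satisfy (R3) because $S_2$ is a clique, so that of two distinct nonadjacent vertices at least one is sent to $1$. Hence we have an epimorphism $\psi:P(\Delta)\rightarrow M$. By Lemmas \ref{kernel} and \ref{shift}\,(3), $\ker(\psi)$ is the direct product of a copy of $P(\Delta-S_1)$ and an elementary abelian $p$-group.

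By Theorem \ref{const}\,(2), the projection onto $P(\Delta)$ followed by $\psi$ gives an epimorphism $W\rightarrow M$. Its kernel $A^*$ satisfies
\[A^*\cong P(\Delta-S_1)\times\ZZ_p^t\]
for some $t\geqslant 0$. Now $|W:A^*|=|M|=|V|=|W:A|$, and so $|A^*|=|A|$. By Theorem \ref{const}\,(1), we get $t=N|Y|$ and $A^*\cong A$.
\qed

\vskip 5pt

Put $Q=L/V$, $H_1=A{:}L$ and $H_2=W\times Q$. The natural map $H_1\rightarrow L$ has kernel $A$, and the preimage of $V$ is $W$. Lemma \ref{second} gives an epimorphism $H_2\rightarrow M\times Q$ with kernel isomorphic to $A$, for which the preimage of $M$ is $W$. By Lemma \ref{fibre}, the groups $L$ and $M\times Q$ are compatible. Theorem \ref{th-1} is proved.
\qed

\section{Counterexamples to the conjecture}\label{sect-exam}

We now prove Theorem \ref{th-2}. Let $L$ and $V$ be as in that theorem. Let $M$ be any group of order $p^n$ and class exactly $2$ which is generated by elements of order $p$; for instance, $M=\UT_3(p)\times\ZZ_p^{n-3}$. Put $L^*=M\times L/V$. Then $L$ and $L^*$ are compatible by Theorem \ref{th-1}, and they have no compatible normal series by Lemma \ref{no-series}. This proves part (1).

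\vskip 5pt

For $L=\AGL_1(p^n)$, the group $L^*=M\times\ZZ_{p^n-1}$ is nilpotent with Sylow $p$-subgroup $M$. Part (2) is therefore a consequence of the next lemma, whose proof is Higman's counting argument \cite{Higman}.

\begin{lemma}\label{count}
For $n\geqslant 3$, there are at least $p^{2n^3/27-O(n^2)}$ pairwise nonisomorphic groups of order $p^n$ and class exactly $2$ which are generated by elements of order $p$.
\end{lemma}
\proof
Put $s=\lfloor n/3\rfloor$, $m=n-s$ and $d=m(m-1)/2$. Since $m\geqslant 2s\geqslant 2$, we have $1\leqslant s\leqslant d$. Let $P=P(\Delta)$, where $\Delta$ is the complete graph on $m$ vertices. Then $P'\cong\ZZ_p^d$ is central, and it has at least $p^{s(d-s)}$ subgroups $K$ of index $p^s$. For each such $K$, the group $P/K$ has order $p^n$ and class exactly $2$, and it is generated by elements of order $p$. A homomorphism from $P$ is determined by the images of the $m$ vertices. Hence a given group of order $p^n$ is isomorphic to $P/K$ for at most $p^{nm}$ subgroups $K$. The number of isomorphism types obtained is thus at least $p^{s(d-s)-nm}$, and $s(d-s)-nm=2n^3/27+O(n^2)$.
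\qed

\vskip 5pt

In the smallest case the construction can be trimmed, and verified without Sections \ref{graphs} and \ref{proof}.

\begin{example}\label{56}
Let $X=\langle f,o\rangle\cong\D_8$, where $f$ and $o$ are involutions, and put $c=[f,o]$. Let $E\leqslant\langle f\rangle^7$ be the equidistant code of dimension $3$ from Example \ref{simplex}, and let $E_c$ be the same code written in the alphabet $\langle c\rangle$. Let $\tau$ be the cyclic shift, and let $\bo=(o,\ldots,o)$. Then $[E,\bo]=E_c$, and
\[W=\langle E,\bo\rangle=(E\times E_c){:}\langle\bo\rangle\]
is a subgroup of $X^7$ of order $2^7$ which is normalized by $\tau$.

The subgroup $A=E_c\times\langle \bo\rangle\cong\ZZ_2^4$ is normal in $W{:}\langle\tau\rangle$, with quotient $E{:}\langle\tau\rangle\cong\AGL_1(8)$. On the other hand, projection onto the first coordinate maps $W$ onto $X$. Its kernel $A^*$ is the direct product of the subcodes of $E$ and $E_c$ which are trivial in that coordinate. Each of these has order $4$, and so $A^*\cong\ZZ_2^4$. Put
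\[H=(W{:}\langle\tau\rangle)\times W,\quad N_1=A\times W,\quad N_2=W\times A^*.\]
Then $N_1$ and $N_2$ are isomorphic normal subgroups of $H$, with
\[H/N_1\cong\AGL_1(8),\qquad H/N_2\cong\ZZ_7\times\D_8.\]
So these two groups of order $56$ have a witness of order $2^{14}\cdot 7$. By Lemma \ref{no-series}, they have no compatible normal series.
\qed
\end{example}

\section{A construction of perfect counterexamples}\label{perfect}

In this section $p$ is odd. For a vector space $U$ over $\FF_p$, let $W(U)$ be the set $U\times\Lambda^2U$ with the multiplication
\[(u,s)(v,t)=(u+v,\ s+t+\tfrac12u\wedge v).\]
This is a group, whose isomorphism type depends only on $\dim U$. Every invertible linear map of $U$ induces an automorphism of $W(U)$ in the natural way.

\vskip 5pt

Let $M$ be a group of exponent $p$ and class at most $2$. We use the correspondence of Baer \cite{Baer}. The operation $u+v=uv[u,v]^{-1/2}$ makes $M$ into a vector space over $\FF_p$, on which the commutator is an alternating bilinear map, and
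\[uv=u+v+\tfrac12[u,v].\]
The subgroup $M'$ is a subspace, and automorphisms of the group $M$ are linear maps. In particular, $W(M)$ is defined, and $\Aut(M)$ acts on it.

\begin{lemma}\label{free}
Let $M$ have order $p^n$ and exponent $p$, with $|M'|\leqslant p$. Then there is an epimorphism $\psi:W(M)\rightarrow M$ which commutes with the action of $\Aut(M)$ and has kernel isomorphic to $\ZZ_p^{n(n-1)/2}$.
\end{lemma}
\proof
As $M'$ is a normal subgroup of order at most $p$ in a $p$-group, it is central. So $M$ has class at most $2$. Let $\beta:\Lambda^2M\rightarrow M'$ be the linear map with $\beta(u\wedge v)=[u,v]$, and define
\[\psi(u,s)=u+\beta(s).\]
Since the values of $\beta$ are central, we have
\[\psi(u,s)\psi(v,t)=u+v+\beta(s)+\beta(t)+\tfrac12[u,v]=\psi\big((u,s)(v,t)\big).\]
Thus $\psi$ is a homomorphism. It is clearly surjective and commutes with $\Aut(M)$. Its kernel is $\{(-\beta(s),s)\mid s\in\Lambda^2M\}$. The first entries of these elements lie in $M'$, which has dimension at most $1$, so the exterior product of any two of them vanishes. Hence $s\mapsto(-\beta(s),s)$ is an isomorphism from the additive group of $\Lambda^2M$ onto $\ker(\psi)$.
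\qed

\vskip 5pt

We can now prove Theorem \ref{th-3}. Let $M_1$, $M_2$ and $Q$ be as in that theorem, with $|M_1|=|M_2|=p^n$. By Lemma \ref{free}, for $i=1,2$ there is an epimorphism
\[W(M_i){:}Q\rightarrow M_i{:}Q\]
with kernel isomorphic to $\ZZ_p^{n(n-1)/2}$, for which the preimage of $M_i$ is $W(M_i)$. Both $M_1$ and $M_2$ have dimension $n$, and so $W(M_1)\cong W(M_2)$. By Lemma \ref{fibre}, the groups $M_1{:}Q$ and $M_2{:}Q$ are compatible.

\vskip 5pt

Finally, let $p\geqslant 5$, and let $Q=\SL_2(p)$ with natural module $U=\FF_p^2$. Let $M_1\cong\ZZ_p^3$ be the symmetric square of $U$, which is an irreducible $Q$-module. Let $M_2=W(U)$, the extraspecial group $p^{1+2}$ of exponent $p$, with the natural action of $Q$. By what we have just shown, $L_1=M_1{:}Q$ and $L_2=M_2{:}Q$ are compatible.

The group $Q$ is perfect, and it acts nontrivially and irreducibly on each $M_i/\Phi(M_i)$. Hence $[M_i,Q]=M_i$, and both $L_1$ and $L_2$ are perfect. The composition factors of $Q$ are $\ZZ_2$ and $\PSL_2(p)$, and $M_1$ is a minimal normal subgroup of $L_1$. By Lemma \ref{no-series}, the groups $L_1$ and $L_2$ have no compatible normal series. Theorem \ref{th-3} is proved.
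\qed

\end{document}
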